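\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\mathrm{vol}}

\title{A short proof of the uniform Gardner theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bowen, Kun and Sabok determined the finitely generated amenable groups for which equidecomposable uniform sets are always measurably equidecomposable. We give a short proof of their theorem that needs no one-ended spanning trees, connected toasts or F\o lner tilings. The rounding step also yields their theorem on Borel flows, with error $2$ in place of $3$.
\end{abstract}

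\maketitle

\section{Introduction}

Suppose that a group $\Gamma$ acts on a standard probability space $(X,\mu)$. A \emph{$\Gamma$-equidecomposition} of $A,B\subseteq X$ cuts $A$ into finitely many pieces and moves them by elements of $\Gamma$ onto a partition of $B$. It is \emph{measurable} when the pieces are.

Laczkovich \cite{Lac90} squared the circle by translations, and Gardner \cite{Gar} conjectured that bounded measurable subsets of $\mathbb{R}^n$ which are equidecomposable under an amenable group of isometries are also measurably equidecomposable. For the disc and the square, measurable pieces were found by Grabowski, M\'ath\'e and Pikhurko \cite{GMP}, and Borel pieces by Marks and Unger \cite{MU}. Cie\'sla and Sabok \cite{CS} treated equidistributed sets in free probability measure preserving (pmp) actions of finitely generated abelian groups. Bowen, Kun and Sabok \cite{BKS} then settled the following version of the problem for all finitely generated amenable groups.

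For a set $F$ of vertices of a graph, let $\partial F$ consist of the vertices of $F$ with a neighbor outside $F$. A finite set $F$ is \emph{$\varepsilon$-F\o lner} if $|\partial F|<\varepsilon|F|$. For a group action, these notions refer to the Schreier graph of a fixed finite symmetric generating set.

\begin{definition}
Let $\Gamma$ be a finitely generated amenable group. A set $A$ in a free pmp action of $\Gamma$ is \emph{$\Gamma$-uniform} if, for some $\varepsilon>0$, all $\varepsilon$-F\o lner subsets $F$ of orbits satisfy $|A\cap F|\geq\varepsilon|F|$. The group has the \emph{uniform Gardner property} if, in each of its free pmp actions, any two measurable $\Gamma$-uniform sets that have a $\Gamma$-equidecomposition have a measurable one.
\end{definition}

Write $D_\infty=(\Z/2\Z)*(\Z/2\Z)$ for the infinite dihedral group. Our aim is a simpler proof of the main result of \cite{BKS}.

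\begin{theorem}[Bowen--Kun--Sabok]\label{main}
A finitely generated amenable group $\Gamma$ has the uniform Gardner property if and only if it has no finite normal subgroup $\Delta$ with $\Gamma/\Delta\cong D_\infty$.
\end{theorem}

The hard case is that of one-ended groups, which \cite{BKS} handles in four stages. A measurable one-ended spanning tree is supplied by Tim\'ar \cite{Tim} and by Conley, Gaboriau, Marks and Tucker-Drob \cite{CGMT}. The tree is turned into a connected toast \cite{BKS21}. Along the toast, a real flow is made dyadic and then rounded one binary digit at a time. Finally, the F\o lner tiling theorem of \cite{CJKMST} converts the integral flow into an equidecomposition. Other constructions of such trees and toasts are given in \cite{BPZ,BGJT}.

We use none of these results. In place of a connected toast we take a weaker structure, a \emph{patchwork}, whose existence follows from a volume count. Each patch is rounded by one application of the finite integral flow theorem. F\o lner tilings are avoided by rounding a nonnegative matrix that records how much mass passes between Voronoi cells. The identity \eqref{lazy} below creates enough slack to keep this matrix nonnegative. Amenability enters this argument only through the Ornstein--Weiss theorem and the existence of F\o lner sets.

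The same rounding procedure gives the second theorem of \cite{BKS}, where the bound is $3$.

\begin{theorem}\label{toast}
Let $G$ be a locally finite Borel graph with a Borel connected toast, and let $f:V(G)\to\Z$ be Borel. For every Borel $f$-flow $\phi$ there is an integral Borel $f$-flow $\psi$ with $|\phi-\psi|<2$ on every edge.
\end{theorem}

Several ideas below are borrowed. Rounding tile by tile with the integral flow theorem comes from \cite{MU}, and absorbing the error in a connected part of each tile comes from \cite{BKS21,BKS}. Lemma \ref{finite} adapts Tutte's passage from modular to integral flows \cite{Tut}. Nested connected sets of vanishing measure appear in \cite[Lemma 3]{Tim}, and separated nets are used under a growth hypothesis in \cite[Theorem 2.6]{CGMT}. The weak limit argument in Proposition \ref{superlinear} is that of \cite{BKS21,BKS}, where it is traced to Wehrung, Laczkovich and \cite{CS}. The dihedral example is a variant of those in \cite{Lac88,BKS}.

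\section{Definitions and standard facts}

For a set $K$ of vertices of a graph $G$, let $N(K)$ be the set of vertices outside $K$ with a neighbor in $K$. We call $K$ connected if the induced graph $G[K]$ is. A \emph{flow} is an antisymmetric real function $\phi$ on ordered pairs of adjacent vertices. Its \emph{divergence} at $x$ is $\sum_y\phi(x,y)$, and it is an \emph{$f$-flow} if its divergence is $f$. A \emph{graphing} is a locally finite measure preserving Borel graph, here on a space of measure at most $1$. It is \emph{hyperfinite} if its connectedness relation is an increasing union of Borel equivalence relations with finite classes.

We use four classical results.

\begin{enumerate}
\item[(F1)] The Schreier graph of a pmp action of a finitely generated amenable group is hyperfinite off an invariant null set \cite{OW}.
\item[(F2)] An infinite finitely generated group whose $r$-balls have size $O(r)$ is virtually $\Z$ \cite{Jus,WD}. Hence its quotient by some finite normal subgroup is $\Z$ or $D_\infty$ \cite[Theorem 5.12]{SW}.
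\item[(F3)] (Integral flow theorem.) If a flow on a finite graph has integral divergence, then some integral flow with the same divergence differs from it by less than $1$ on every edge. (As long as there are non-integral edges, they contain a cycle. Push flow around it until some value first becomes an integer.)
\item[(F4)] The vertices of a finite connected graph have a cyclic order in which consecutive vertices are at distance at most $3$ \cite{Sek}. (Walk around a rooted spanning tree, listing vertices of even depth at the first visit and vertices of odd depth at the last.)
\end{enumerate}

Choices among finitely many objects are made Borel by means of a Borel linear order. In a locally finite Borel graph, a maximal set with pairwise distances greater than $r$ can be chosen Borel \cite{KST}.

For a free action of $\Gamma$, let $d$ be the metric of the Schreier graph and let $\vol(r)$ be the size of an $r$-ball. An equidecomposition is then the same as a bijection $g:A\to B$ with $d(x,g(x))$ bounded. When constructing a measurable one we may discard an invariant null set, since the given equidecomposition can be kept there. In particular, we may assume that $A$ and $B$ are Borel.

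\begin{lemma}\label{dense}
A set $A$ is $\Gamma$-uniform if and only if there is $r$ such that every point is within distance $r$ of $A$.
\end{lemma}

\begin{proof}
If $\varepsilon$ witnesses uniformity, fix an $\varepsilon$-F\o lner set $F\subseteq\Gamma$. Then $Fx$ meets $A$ for every $x$. Conversely, given $r$, each point of a finite set $F$ is within distance $r$ of $A\cap F$ or of $\partial F$. So $|F|\leq\vol(r)(|A\cap F|+|\partial F|)$, and $\varepsilon=1/(2\vol(r))$ works.
\end{proof}

\subsection{Patchworks}

\begin{definition}
A \emph{patch} in a Borel graph is a finite set $F$ of vertices with a nonempty connected \emph{core} $W$ such that $\partial F\subseteq W\subseteq F$. A \emph{patchwork} is a sequence $\mathcal{P}_1,\mathcal{P}_2,\dots$ of Borel families of patches such that
\begin{enumerate}
\item distinct patches in the same family are disjoint,
\item the core of a patch in $\mathcal{P}_n$ is disjoint from all patches in $\mathcal{P}_k$ for $k<n$,
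\item every vertex lies in $F\setminus W$ for some patch $(F,W)$.
\end{enumerate}
\end{definition}

By (1) and (2), the cores are pairwise disjoint.

Let $\vol_G(r)$ be the least size of an $r$-ball of $G$. We say that $G$ has \emph{superlinear growth} if $\vol_G(r)/r$ is unbounded; all components of $G$ are then infinite. A Borel set $U$ is a \emph{backbone} if it meets each component of $G$ in a connected set and all components of $G-U$ are finite.

\begin{lemma}\label{backbone}
A hyperfinite graphing $G$ of superlinear growth has backbones of arbitrarily small measure.
\end{lemma}

\begin{proof}
Let $R_1\subseteq R_2\subseteq\cdots$ witness hyperfiniteness, and fix $r\geq1$. Let $Z$ be the set of vertices with a neighbor outside their $R_k$-class, where $k$ is so large that $\mu(Z)\leq1/\vol_G(r)$. The components of $G-Z$ are finite. Let $Y_0$ be a maximal Borel set with pairwise distances greater than $2r$. The $r$-balls around its points are disjoint, so $\mu(Y_0)\leq1/\vol_G(r)$. Put $Y=Y_0\cup Z$.

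Let $G_Y$ join two points of $Y$ when their distance is at most $4r+1$. Every vertex is within distance $2r$ of $Y$, so $G_Y$ connects $Y$ within each component of $G$. Starting from $S_0=\emptyset$, extend $S_{n-1}$ to a maximal forest $S_n\subseteq G_Y\cap R_n$, one $R_n$-class at a time. Then $\bigcup_nS_n$ has the same components as $G_Y$. Replace each of its edges by a shortest path in $G$, and let $U$ consist of $Y$ and the vertices of these paths. This is a backbone.

Each path has at most $4r$ inner vertices, and each component of $S_n$ is finite with fewer edges than vertices. Hence the paths coming from $S_n$ add measure at most $4r\mu(Y)$ to $Y$. Letting $n\to\infty$ gives
\[
\mu(U)\leq(4r+1)\mu(Y)\leq\frac{8r+2}{\vol_G(r)},
\]
which is as small as we like for suitable $r$.
\end{proof}

\begin{prop}\label{patchwork}
A hyperfinite graphing $G$ of superlinear growth has a patchwork off an invariant null set.
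\end{prop}

\begin{proof}
A backbone meets each component of $G$ in an infinite connected set, which cannot avoid another backbone. Hence a countable union of backbones is a backbone. Take backbones with summable measures and form the unions of the tails of this sequence. After discarding an invariant null set, we obtain backbones $U_1\supseteq U_2\supseteq\cdots$ with empty intersection.

Let $K$ be a component of $G-U_n$. The finite nonempty set $N(K)$ lies in a finite connected subset of $U_n$, and this subset misses $U_j$ for all large $j$. So for fixed $n$, the union of those $K$ for which $N(K)$ is not inside one component of $G[U_n\setminus U_j]$ has measure tending to $0$ as $j\to\infty$. Passing to a subsequence, we may assume that this measure is less than $2^{-n}$ for $j=n+1$.

Each component $W$ of $G[U_n\setminus U_{n+1}]$ is finite, since $U_{n+1}$ is a backbone. Let $F$ be the union of $W$ and all components $K$ of $G-U_n$ with $N(K)\subseteq W$. Then $(F,W)$ is a patch, and we let $\mathcal{P}_n$ consist of these patches. Condition (1) holds because each $K$ is attached to at most one $W$. Condition (2) holds because the patches of $\mathcal{P}_k$ miss $U_{k+1}$, while the cores of $\mathcal{P}_n$ lie in $U_n$. The vertices violating (3) have measure at most $\mu(U_n)+2^{-n}$ for every $n$, so we may discard their components.
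\end{proof}

\section{Integral Borel flows using patchworks}

We first round a single patch.

\begin{lemma}\label{finite}
Let $T$ be a tree in a finite graph, and let $\phi$ be a flow whose divergence is an integer at every vertex outside $T$. Then there is a flow $\psi$ with the same divergence such that $|\psi-\phi|<1$ and $\psi$ is integral on every edge not in $T$.
\end{lemma}

\begin{proof}
Choose a root of $T$. Working from the leaves towards the root, change $\phi$ on the edge from each vertex to its parent so that the divergence at that vertex becomes an integer. Call the result $\phi'$. Divergences sum to zero, so the divergence of $\phi'$ at the root is an integer too. Round $\phi'$ to $\psi'$ by (F3), and put $\psi=\phi+(\psi'-\phi')$. Off $T$ we have $\psi=\psi'$.
\end{proof}

\begin{prop}\label{round}
Let $G$ be a locally finite Borel graph with a patchwork, and choose a spanning tree of each core in a Borel way. For every Borel flow $\phi$ with integral divergence there is an integral Borel flow $\psi$ with the same divergence such that $|\psi-\phi|<2$ on the edges of these trees and $|\psi-\phi|<1$ on all other edges.
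\end{prop}

\begin{proof}
At stage $n$, for every $(F,W)\in\mathcal{P}_n$, apply Lemma \ref{finite} to the current flow on $G[F]$ and the tree of $W$. The lemma applies because the vertices of $F\setminus W$ have all their neighbors in $F$. By (1) the patches do not interfere, and the divergence in $G$ is unchanged.

Fix an edge $e$. By (3), it lies in some patch without belonging to the tree of that patch. By (2), the only tree that can contain $e$ is that of the first patch containing $e$. So the value on $e$ is an integer after one change of size less than $1$, or after two such changes if $e$ is a tree edge. Every later step replaces this integer by an integer at distance less than $1$, that is, by itself. Thus the flows stabilize on each edge, and by local finiteness the limit $\psi$ has the same divergence as $\phi$.
\end{proof}

A \emph{connected toast} \cite{BKS21} is a Borel family of finite connected sets, called tiles, with three properties. Every edge lies in a tile. Two distinct tiles are either disjoint and non-adjacent, or one of them, say $K$, has $K\cup N(K)$ contained in the other. Removing from a tile all its proper subtiles leaves a connected set.

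\begin{proof}[Proof of Theorem \ref{toast}]
Finite components are handled by (F3), so assume that there are none. Regard each tile $F$ as a patch whose core is $F$ minus its proper subtiles; the core contains $\partial F\neq\emptyset$. Put it in $\mathcal{P}_n$ if the longest chain of tiles with largest member $F$ has $n$ members. Tiles that meet are nested, which gives (1) and (2). Every vertex lies in a tile $K$, and a tile containing an edge that leaves $K$ must contain $K$ properly. This gives (3), so Proposition \ref{round} applies.
\end{proof}

\section{The uniform Gardner property and the infinite dihedral group}

We begin with the obstruction.

\begin{lemma}\label{dihedral}
If $\Gamma/\Delta\cong D_\infty$ for a finite normal subgroup $\Delta$, then $\Gamma$ does not have the uniform Gardner property.
\end{lemma}

\begin{proof}
Let $X$ be the free part of the Bernoulli shift $[0,1]^\Gamma$, on which every element of infinite order acts ergodically. The group $D_\infty=\langle\alpha,\beta\mid\alpha^2=\beta^2=1\rangle$ acts freely on $X/\Delta$. Each orbit is a line in which $\alpha$-edges $\{y,\alpha y\}$ alternate with $\beta$-edges $\{y,\beta y\}$. Each edge is a union of two $\Delta$-orbits, hence a finite subset of $X$. Let $A$ be a Borel set with one point in each $\alpha$-edge, and $B$ a Borel set with one point in each $\beta$-edge. We picture these points at the midpoints of their edges. Both sets are $\Gamma$-uniform by Lemma \ref{dense}. Choosing a direction on each line and moving every point of $A$ to the next point of $B$ gives an equidecomposition.

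Suppose that $g:A\to B$ is a measurable equidecomposition. For $y\in X/\Delta$, let $h(y)\in\Z$ be the net number of points that $g$ carries across $y$, counted from the side of its $\alpha$-edge to the side of its $\beta$-edge. Each $\alpha$-edge emits one point and each $\beta$-edge absorbs one, so
\[
h(y)+h(\alpha y)=1=h(y)+h(\beta y).
\]
Thus $\alpha$ and $\beta$ both exchange the measurable set $\{h\geq1\}$ with its complement. This set has measure $1/2$ and is invariant under $\alpha\beta$, contradicting the ergodicity of a lift of $\alpha\beta$ to $\Gamma$.
\end{proof}

When the lines carry an invariant direction, an order preserving matching works.

\begin{lemma}\label{cyclic}
If there is a surjective homomorphism $p:\Gamma\to\Z$ with finite kernel, then $\Gamma$ has the uniform Gardner property.
\end{lemma}

\begin{proof}
Order each orbit by putting $x<\gamma x$ when $p(\gamma)>0$, and break ties by a Borel linear order. Each orbit has the order type of $\Z$, and bounded distance in $d$ is equivalent to bounded distance in this order. Let $A,B$ be Borel, $\Gamma$-uniform and equidecomposable. Both have bounded gaps by Lemma \ref{dense}. The equidecomposition gives a constant $C$ with $\bigl||A\cap I|-|B\cap I|\bigr|\leq C$ for all finite intervals $I$. So for $x\in A$ and $y\in B$ in the same orbit,
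\[
\delta(x,y)=\limsup_{z\to+\infty}\bigl(|A\cap[x,z)|-|B\cap[y,z)|\bigr)
\]
is an integer. It increases by $1$ when $y$ is replaced by the next point of $B$, and decreases by $1$ when $x$ is replaced by the next point of $A$. Hence $\delta(x,y)=0$ defines a Borel bijection from $A$ to $B$. If $\delta(x,y)=0$, then $|A\cap[x,y)|\leq C$ when $x\leq y$, and $|B\cap[y,x)|\leq C$ when $y\leq x$. As the gaps are bounded, so is $d(x,y)$.
\end{proof}

We come to the main case.

\begin{prop}\label{superlinear}
If $\Gamma$ is amenable and $\vol(r)/r$ is unbounded, then $\Gamma$ has the uniform Gardner property.
\end{prop}

\begin{proof}
Let $A,B$ be Borel and $\Gamma$-uniform, and let $g:A\to B$ be an equidecomposition. Choose $r\geq1$ so that every point is within distance $r$ of both sets.

\smallskip
\emph{Step 1: cells and plans.}
Let $V\subseteq X$ be a maximal Borel set with pairwise distances greater than $20r$, and let $\pi:X\to V$ be a Borel choice of a nearest point. The \emph{cell} $\pi^{-1}(v)$ lies in the $20r$-ball around $v$ and contains the $10r$-ball. It therefore contains four disjoint $r$-balls, centered at distances $0,3r,6r,9r$ from $v$. So the numbers
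\[
a(v)=|A\cap\pi^{-1}(v)|,\qquad b(v)=|B\cap\pi^{-1}(v)|
\]
are at least $4$.

A \emph{plan} is a matrix $m:V\times V\to[0,\infty)$ with row sums $a$ and column sums $b$, such that $d$ is bounded on its support. Counting the points that $g$ moves from one cell to another gives an integral plan $m_0$, which need not be measurable. It suffices to find an integral Borel plan $m$. Indeed, we can then use a Borel linear order to send, for all $u$ and $v$, exactly $m(u,v)$ points of $A\cap\pi^{-1}(u)$ to points of $B\cap\pi^{-1}(v)$, bijectively overall.

\smallskip
\emph{Step 2: a real Borel plan.}
Choose $D$ so that $E=\{(u,v)\in V^2:d(u,v)\leq D\}$ contains the support of $m_0$. By (F1), the orbit relation on $V$ is an increasing union of finite Borel equivalence relations $R_n$. On each $R_n$-class $C$, choose a matrix $C\times C\to\{0,1,\dots,\vol(20r)\}$, supported in $E$, whose row and column sums are $a(v)$ and $b(v)$ at every $v$ whose $E$-neighbors all lie in $C$. There are finitely many candidates, and the restriction of $m_0$ is one of them. Together these choices form a Borel matrix $m_n$.

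The $m_n$ are uniformly bounded, so a subsequence converges weakly to some $m\geq0$ in $L^2(E)$, where $E$ carries the product of $\mu$ and counting measure. At each $v$, the row and column sums of $m_n$ are correct for all large $n$. Taking row sums and taking column sums are bounded operators $L^2(E)\to L^2(V)$. Hence $m$ is a Borel plan off an invariant null set.

\smallskip
\emph{Step 3: slack on the diagonal.}
Put $P(u,v)=m(u,v)/b(v)$ and $Q(u,v)=m(u,v)/a(u)$. The columns of $P$ and the rows of $Q$ sum to $1$, so all row and column sums of $(I-P)(I-Q)$ vanish. Moreover $P,Q\leq m/4$ entrywise. Therefore
\begin{equation}\label{lazy}
m'=m+2(I-P)(I-Q)=(m-2P-2Q)+2PQ+2I
\end{equation}
is a Borel plan with $m'(v,v)\geq2$ for all $v$.

\smallskip
\emph{Step 4: rounding.}
Choose $D'\geq40r+1$ so that $d\leq D'$ on the support of $m'$, and let $G$ join distinct points of $V$ at distance at most $D'$. The map $\pi$ sends adjacent points to equal or $G$-adjacent points. So the components of $G$ are the intersections of $V$ with the orbits, and $\vol_G(t)\geq\vol(t)/\vol(20r)$ for all $t$. Thus $G$ is a hyperfinite graphing of superlinear growth, and Proposition \ref{patchwork} gives it a patchwork.

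By (F4), there is a Borel permutation $\sigma$ of $V$ that acts on each core as a single cycle, fixes all other points, and moves each point by $G$-distance at most $3$. Move one unit of mass from $(v,v)$ to $(v,\sigma(v))$, for every $v$. This turns $m'$ into a Borel plan $m''$ with
\begin{equation}\label{slack}
m''(v,v)\geq1\quad\text{and}\quad m''(v,\sigma(v))\geq1\qquad\text{for all }v\in V.
\end{equation}

Let $H$ be the bipartite graph on two copies $V^+,V^-$ of $V$ in which $u^+$ is joined to $v^-$ if $u=v$, or $u$ and $v$ are adjacent in $G$, or $v=\sigma(u)$. Then $\phi(u^+,v^-)=m''(u,v)$ defines a flow on $H$ with divergence $a$ on $V^+$ and $-b$ on $V^-$.

Each patch $(F,W)$ of $G$ gives a patch $(F^+\cup F^-,W^+\cup W^-)$ of $H$. Indeed, if $\sigma$ cycles through $W$ in the order $w_1,\dots,w_k$, then
\[
w_1^-,\ w_1^+,\ w_2^-,\ w_2^+,\ \dots,\ w_k^-,\ w_k^+
\]
is a path spanning the new core. Also, $\sigma$ maps $F$ onto itself, since any other core is connected and misses $\partial F\subseteq W$, and so lies inside $F$ or outside it. Thus the boundary of $F^+\cup F^-$ lies in $W^+\cup W^-$. Conditions (1)--(3) are inherited from $G$.

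Apply Proposition \ref{round} with these paths as the spanning trees. The values $\phi(u^+,v^-)$ are at least $1$ on the paths, by \eqref{slack}, and change there by less than $2$. Elsewhere they are at least $0$ and change by less than $1$. So all the integers $\psi(u^+,v^-)$ exceed $-1$, and they form an integral Borel plan.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Gamma/\Delta\cong D_\infty$ for a finite normal subgroup $\Delta$, the property fails by Lemma \ref{dihedral}. Suppose that there is no such $\Delta$. If $\Gamma$ is finite, equidecomposable sets have equally many points in each orbit, and we match them using a Borel linear order. If $\Gamma$ is infinite, then by (F2) either $\vol(r)/r$ is unbounded or $\Gamma$ maps onto $\Z$ with finite kernel. Proposition \ref{superlinear} covers the first case and Lemma \ref{cyclic} the second.
\end{proof}

\end{document}
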